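\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\law}{\overset{\mathcal{L}}{\longrightarrow}}

\begin{document}

\title[Excitation before stability in adaptive tracking]
{A short proof of the limit theorems for strongly controllable
ARX models in adaptive tracking}
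\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bercu and V\'azquez on least squares
and weighted least squares tracking for multidimensional ARX models. For least
squares, we reverse the usual order of the argument. A rough $\ell^1$ bound on
the prediction errors already shows that the regressors are excited. Consistency
follows, and stability comes last. No pointwise bound on the regressors and no
computation of a Schur complement is needed, and the only martingale theorems
quoted are three classical scalar ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\geq 1$. In the $\mathrm{ARX}_d(p,q)$ model, an output $X_n$, an input
$U_n$ and a noise $\veps_n$, all in $\dR^d$, are related for $n\geq 0$ by
\begin{equation}\label{MOD}
X_{n+1}=\theta^t\Phi_n+U_n+\veps_{n+1}.
\end{equation}
Here $\theta^t=(A_1,\ldots,A_p,B_1,\ldots,B_q)$ consists of unknown $d\times d$
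matrices, and the regressor
\[
\Phi_n=(X_n^t,\ldots,X_{n-p+1}^t,U_{n-1}^t,\ldots,U_{n-q}^t)^t
\]
has dimension $\delta=d(p+q)$. All processes are adapted to a filtration
$(\cF_n)$, and the initial values are $\cF_0$-measurable. Our standing
assumption on the noise is that, for a deterministic positive definite matrix
$\Gamma$, almost surely
\begin{equation}\label{NOISE}
\dE[\veps_{n+1}|\cF_n]=0,\quad
\dE[\veps_{n+1}\veps_{n+1}^t|\cF_n]=\Gamma,\quad
\Gamma_n=\frac1n\sum_{k=1}^n\veps_k\veps_k^t\longrightarrow\Gamma.
\end{equation}
The last condition is automatic for a white noise. It is also automatic when the
noise has a finite conditional moment of some order $\alpha>2$, that is,
\begin{equation}\label{MOM}
\sup_{n\geq0}\dE\bigl[\|\veps_{n+1}\|^\alpha\,|\,\cF_n\bigr]<\infty
\qquad\text{a.s.}
\end{equation}
Norms are Euclidean, for matrices as well as for vectors. We set
\[
S_n=\sum_{k=0}^n\Phi_k\Phi_k^t,\qquad s_n=\tr S_n=\sum_{k=0}^n\|\Phi_k\|^2 .
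\]

Bercu and V\'azquez \cite{BV} studied this model in adaptive tracking, under a
condition which they named strong controllability. Their theorems assert that
$S_n/n$ has an explicit invertible limit $\Lambda$. They also give almost sure
rates, a central limit theorem (CLT) and a law of iterated logarithm (LIL) for
the least squares (LS) and weighted least squares (WLS) algorithms. The closest
earlier results are the stability theorem of Guo and Chen \cite{GC}, the
logarithm law of Guo \cite{Guo} for scalar systems, and the work of Bercu
\cite{B98} on the case $q=0$.

The main difficulty is the stability of the LS loop, $s_n=\cO(n)$. In \cite{BV},
and again in \cite{BV2}, it is derived from a pointwise bound
$\|\Phi_n\|^2=\cO(s_n^b)$ with $b<1$. That bound rests on the method of
\cite{GC}, in which one solves a time-varying random recursion and estimates the
products of its coefficients. Excitation is obtained afterwards. The rates are
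then imported from the theory of stochastic regression: a theorem of Lai and Wei,
a lemma of Wei, a strong law for vector martingales from \cite{Duflo}, and
results of \cite{B95,B98}.

We prove all three theorems of \cite{BV} without any of these ingredients. The
simplification comes from three observations.
\begin{enumerate}
\item Excitation does not require stability. A telescoping sum gives
$s_n\leq n^{1+o(1)}$. By the Cauchy--Schwarz inequality, the prediction errors
then have $\ell^1$ norm $o(n)$, and this is enough to make $\lmin(S_n)$ grow
linearly. Consistency and stability follow at once.
\item The sum in the logarithm law is monotone, so it can be studied along the
times $2^{j^2}$ alone. At those times a variance bound disposes of the remainder.
\item The matrix $\Lambda$ is a controllability Gramian, and strong
controllability says that a block triangular Kalman matrix is invertible.
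\end{enumerate}

To our knowledge, the first two arguments are new in this problem. The third
applies a classical idea of linear systems theory. Several other steps are
borrowed, and we prove them again. The energy estimate of Lemma \ref{ENERGY} goes
back to Lai and Wei \cite{LW} for LS, see also \cite{Duflo,Guo}. Its weighted
form and its use for the stability of the WLS loop come from \cite{BD,B95}.
Inequality \eqref{GCINEQ} is due to Guo and Chen \cite{GC}. The comparison with a
loop driven by the noise alone already appears in \cite{BV}. Recently, Liu
\cite{Liu} also proved a consistency result ahead of stability, for the unknown
gain of a scalar system with bounded reference. His argument is different and
relies on the estimates of \cite{Guo}.

Sections 2 and 3 describe the limiting matrix and the closed loop. The theorems
are stated in Section 4 and illustrated in Section 5, and Section 6 concludes.
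The proofs occupy the three appendices.

\section{Strong controllability}

Put $A(z)=I_d-A_1z-\cdots-A_pz^p$ and $B(z)=I_d+B_1z+\cdots+B_qz^q$. The
polynomial $B$ is called causal if $\det B(z)\neq0$ whenever $|z|\leq1$. Define
matrices $P_k$ by
\begin{equation}\label{DEFP}
B^{-1}(z)(A(z)-I_d)=\sum_{k\geq1}P_kz^k,\qquad P_k=0\quad\text{for }k\leq0 .
\end{equation}

\begin{defi}[\cite{BV}]
Strong controllability means that $B$ is causal and that the block matrix
$\Pi=(P_{p+j-i})_{1\leq i,j\leq q}$ is nonsingular.
\end{defi}

For causal $B$, the limiting matrix of \cite{BV} is
\begin{equation}\label{DEFLAMBDA}
\Lambda=\begin{pmatrix}L&K^t\\K&H\end{pmatrix},
\end{equation}
where $L=\diag(\Gamma,\ldots,\Gamma)$ has order $dp$, and where $K$ and $H$, of
sizes $dq\times dp$ and $dq\times dq$, have blocks
\[
K_{ij}=P_{j-i}\Gamma,\qquad H_{ij}=\sum_{k\geq1}P_{k-i}\Gamma P_{k-j}^t .
\]
Write a vector of $\dR^\delta$ as $w=(y_1,\ldots,y_p\,;u_1,\ldots,u_q)$, with $p$
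output blocks and $q$ input blocks in $\dR^d$. We define a $\delta\times\delta$
matrix $F$ and two $\delta\times d$ matrices $J$ and $G$ by
\begin{align*}
Fw&=(0,y_1,\ldots,y_{p-1}\,;-\theta^tw,u_1,\ldots,u_{q-1}),\\
Jy&=(y,0,\ldots,0\,;0,\ldots,0),\\
Gy&=(y,0,\ldots,0\,;y,0,\ldots,0).
\end{align*}

\begin{lem}\label{GRAM}
If $B$ is causal, then $F$ has spectral radius less than $1$, and
\begin{equation}\label{GRAMIAN}
\Lambda=\sum_{k\geq0}(F^kJ)\,\Gamma\,(F^kJ)^t,\qquad
\det(J,FJ,\ldots,F^{p+q-1}J)=\det\Pi .
\end{equation}
In particular, $\Lambda$ is positive definite for every strongly controllable
model.
\end{lem}

\begin{proof}
See Appendix A.
\end{proof}

\begin{rem}
When $\Lambda$ is positive definite, so is its Schur complement $H-KL^{-1}K^t$,
and the usual block inversion gives the expression for $\Lambda^{-1}$ found in
\cite{BV}. We shall not need that expression.
\end{rem}

\section{Estimation and adaptive control}

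Starting from an arbitrary $\wh\theta_0$, the estimator is updated by
\begin{equation}\label{ALGO}
\wh\theta_{n+1}=\wh\theta_n
+a_nQ_n^{-1}\Phi_n\bigl(X_{n+1}-U_n-\wh\theta_n^{\,t}\Phi_n\bigr)^t,
\qquad
Q_n=I_\delta+\sum_{k=0}^na_k\Phi_k\Phi_k^t ,
\end{equation}
with $Q_{-1}=I_\delta$. The matrix $Q_n$ is denoted by $S_n(a)$ in \cite{BV}. The
LS algorithm has $a_n=1$. The WLS algorithm \cite{BD,B95} has
$a_n=(\log s_n)^{-1-\gamma}$ for some $\gamma>0$. As long as $s_n\leq1$, this
formula is meaningless and we take $a_n=1$. Since $(s_n)$ is nondecreasing,
$(a_n)$ is bounded on every sample path.

The input is given by the rule of \AA str\"om and Wittenmark \cite{AW},
\[
U_n=x_{n+1}-\wh\theta_n^{\,t}\Phi_n ,
\]
where the reference trajectory $(x_n)$ is predictable and satisfies
\begin{equation}\label{CT}
\sum_{k=1}^n\|x_k\|^2=o(n)\qquad\text{a.s.}
\end{equation}
In terms of the prediction error $\pi_n=(\theta-\wh\theta_n)^t\Phi_n$, we have
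\[
X_{n+1}=x_{n+1}+\pi_n+\veps_{n+1},\qquad U_n=x_{n+1}+\pi_n-\theta^t\Phi_n .
\]
The whole closed loop is therefore described by the single equation
\begin{equation}\label{LOOP}
\Phi_{n+1}=F\Phi_n+J\veps_{n+1}+G(x_{n+1}+\pi_n).
\end{equation}
The quality of the tracking is measured by comparing $\Gamma_n$ with
\[
C_n=\frac1n\sum_{k=1}^n(X_k-x_k)(X_k-x_k)^t .
\]

\section{Main results}

In the three theorems, we assume \eqref{NOISE} and \eqref{CT}, and we assume that
$B$ is causal and $\Lambda$ is positive definite. By Lemma \ref{GRAM}, every
strongly controllable model is covered. We begin with the LS algorithm.

\begin{thm}\label{THLS}
Under \eqref{MOM}, the LS algorithm satisfies almost surely
\begin{equation}\label{LS1}
\frac{S_n}{n}\longrightarrow\Lambda,\quad
\|C_n-\Gamma_n\|=\cO\Bigl(\frac{\log n}{n}\Bigr),\quad
\|\wh\theta_n-\theta\|^2=\cO\Bigl(\frac{\log n}{n}\Bigr),
\end{equation}
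together with the logarithm law
\begin{equation}\label{LS2}
\frac1{\log n}\sum_{k=1}^n(X_k-x_k-\veps_k)(X_k-x_k-\veps_k)^t
\longrightarrow\delta\,\Gamma .
\end{equation}
\end{thm}

For the WLS algorithm, condition \eqref{MOM} is not required.

\begin{thm}\label{THWLS}
With $\ell_n=(\log n)^{1+\gamma}$, the WLS algorithm satisfies almost surely
\begin{equation}\label{WLS1}
\frac{\ell_nQ_n}{n}\longrightarrow\Lambda,\quad
\|C_n-\Gamma_n\|=o\Bigl(\frac{\ell_n}{n}\Bigr),\quad
\|\wh\theta_n-\theta\|^2=\cO\Bigl(\frac{\ell_n}{n}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Both theorems are proved in Appendix B.
\end{proof}

\begin{rem}
Avoiding the pointwise bound on $\Phi_n$ also closes a gap. Take
$\|x_n\|^2=n/\log n$ for $n=2,4,8,\ldots$ and $x_n=0$ otherwise, so that
\eqref{CT} holds. By Theorem \ref{THLS} and \eqref{EPSBETA} below, we have
$s_n\sim n\tr\Lambda$, while $\|X_n\|^2\sim n/\log n$ along the powers of two.
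Hence the estimate $\|\Phi_n\|^2=\cO(s_n^b)$ with $b<1$, used in Appendix B of
the arXiv version of \cite{BV}, can fail under \eqref{CT} alone. The theorem
itself holds as stated there.
\end{rem}

\begin{thm}\label{THCLT}
Assume \eqref{MOM}, and assume that $\sum_{k=1}^n\|x_k\|^\beta=\cO(n)$ a.s.\ for
some $2<\beta<\alpha$. Then, for both algorithms,
\begin{equation}\label{CLT}
\sqrt n\,(\wh\theta_n-\theta)\law\cN(0,\Lambda^{-1}\otimes\Gamma),
\end{equation}
where matrices are read row by row. For all $u\in\dR^d$ and $v\in\dR^\delta$, and
for either sign,
\begin{equation}\label{LIL}
\limsup_{n\to\infty}\;\pm\Bigl(\frac{n}{2\log\log n}\Bigr)^{1/2}
v^t(\wh\theta_n-\theta)u=(v^t\Lambda^{-1}v)^{1/2}(u^t\Gamma u)^{1/2}
\quad\text{a.s.}
\end{equation}
Moreover,
\begin{equation}\label{LILNORM}
\limsup_{n\to\infty}\frac{n}{2\log\log n}\|\wh\theta_n-\theta\|^2
=\frac{\lmax(\Gamma)}{\lmin(\Lambda)}\qquad\text{a.s.}
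\end{equation}
\end{thm}

\begin{proof}
See Appendix C.
\end{proof}

\begin{rem}
In \cite{BV}, the left side of \eqref{LILNORM} is placed between
$\lmin(\Gamma)/\lmax(\Lambda)$ and $\lmax(\Gamma)/\lmin(\Lambda)$. Thus the upper
bound is attained.
\end{rem}

\section{Two examples}

Let $d=2$, $p=q=1$ and $\Gamma=I_2$. Then $\Pi=-A_1$, and \eqref{GRAMIAN} reads
\[
\Lambda=\diag(I_2,H),\qquad H=\sum_{k\geq0}(B_1^kA_1)(B_1^kA_1)^t .
\]
The model simulated in \cite{BV} has $A_1=\diag(2,1)$ and
$B_1=\diag(3/4,-1/2)$. Two geometric series give $H=\diag(64/7,4/3)$, in
agreement with the value found there. Now take
\[
A_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
B_1=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
This model is not strongly controllable, since $\Pi$ is singular. However,
$\det B(z)=1$ and $\Lambda=I_4$, so the three theorems apply to it.

\section{Conclusion}

The results of \cite{BV} follow from the state equation \eqref{LOOP} and the
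energy identity of least squares. A lower bound on $S_n$ only requires the
adaptive loop to be close to the ideal one in $\ell^1$ average, and this is much
easier to prove than closeness in $\ell^2$ average. The argument uses the
invertibility of $\Lambda$ in an essential way. It does not replace the stability
theorem of \cite{GC} for models whose limiting matrix is singular.

\appendix

\section{Proof of Lemma \ref{GRAM}}

Suppose that $Fw=\lambda w$ with $w\neq0$ and $\lambda\neq0$. The output blocks
of $w$ vanish one after the other, and $u_j=\lambda^{1-j}u_1$, so $u_1\neq0$. The
equation for the first input block becomes $B(1/\lambda)u_1=0$. Causality forces
$|\lambda|<1$.

Set $A_k=0$ for $k>p$. Multiplying \eqref{DEFP} by $B(z)$ gives
$P_{k+1}=-A_{k+1}-\sum_{j=1}^qB_jP_{k+1-j}$ for $k\geq0$. By induction on $k$,
the $i$-th output block of $F^kJ$ is therefore $\ind_{\{i=k+1\}}I_d$, and its
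$i$-th input block is $P_{k+1-i}$. Hence the series in \eqref{GRAMIAN} has the
blocks $L$, $K$ and $H$, and
\[
(J,FJ,\ldots,F^{p+q-1}J)=\begin{pmatrix}I_{dp}&0\\ \ast&\Pi\end{pmatrix}.
\]
This proves \eqref{GRAMIAN}. Finally, $v^t\Lambda v=0$ implies $v^tF^kJ=0$ for
all $k$, and so $v=0$ if $\Pi$ is invertible. \qed

\section{Proof of Theorems \ref{THLS} and \ref{THWLS}}

All estimates hold almost surely, with constants that may depend on the sample
path. We write $y_n=o(t_n)+\cO(1)$ when $|y_n|-\eta t_n$ is bounded above for
every $\eta>0$. Condition \eqref{MOM} is in force whenever we deal with LS.

\subsection*{Two tools}
Since $\sum_k\|F^k\|<\infty$, Young's convolution inequality shows that, for
$b\geq1$,
\begin{equation}\label{FILTER}
Y_{k+1}=FY_k+z_{k+1}\ \text{ for all }k\quad\Longrightarrow\quad
\sum_{k=0}^n\|Y_k\|^b=\cO\Bigl(1+\sum_{k=1}^n\|z_k\|^b\Bigr).
\end{equation}

The only martingale theorem quoted in this appendix is that of Chow
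\cite[Theorem 2.17]{HH}: \emph{if $(\xi_k)$ is a real martingale difference
sequence and $1\leq\kappa\leq2$, then $\sum\xi_k$ converges a.s.\ on the event
$\{\sum\dE[|\xi_{k+1}|^\kappa|\cF_k]<\infty\}$.}\footnote{Conditional
integrability suffices. Replace $\xi_{k+1}$ by $0$ when
$\dE[|\xi_{k+1}|\,|\,\cF_k]>c_k$, where the constants $c_k$ are so large that
these events have summable probabilities. Only finitely many terms change.}
It follows that, if $1<\kappa\leq2$, if
$\sup_k\dE[|\xi_{k+1}|^\kappa|\cF_k]<\infty$ and if $(w_k)$ is adapted, then
\begin{equation}\label{SLLN}
\sum_{k=0}^nw_k\xi_{k+1}=o\Bigl(\sum_{k=0}^n|w_k|^\kappa\Bigr)+\cO(1).
\end{equation}
Indeed, let $t_n=1+\sum_{k\leq n}|w_k|^\kappa$. Where $(t_n)$ is bounded, Chow's
theorem applies directly. Elsewhere, apply it to $w_k\xi_{k+1}/t_k$, using
$\sum|w_k|^\kappa t_k^{-\kappa}\leq\int_1^\infty t^{-\kappa}dt$, and conclude by
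Kronecker's lemma. We use \eqref{SLLN} entry by entry, with $\kappa=2$ unless
stated otherwise. Under \eqref{MOM}, applying it to
$\|\veps_{k+1}\|^\beta-\dE[\|\veps_{k+1}\|^\beta|\cF_k]$ with $w_k=1$ and
$\kappa=\min(2,\alpha/\beta)$ gives
\begin{equation}\label{EPSBETA}
\sum_{k=1}^n\|\veps_k\|^\beta=\cO(n)\qquad\text{for }2<\beta<\alpha .
\end{equation}

\subsection*{The ideal loop}
Write $\Phi_n=\Psi_n+D_n$, where $\Psi_0=0$ and
$\Psi_{n+1}=F\Psi_n+J\veps_{n+1}$. By \eqref{LOOP}, we have
$D_{n+1}=FD_n+G(x_{n+1}+\pi_n)$. As \eqref{CT} also implies
$\sum_{k\leq n}\|x_k\|=o(n)$, we get from \eqref{FILTER}
\begin{equation}\label{DEV}
\sum_{k=0}^n\|D_k\|^b=\cO\Bigl(\sum_{k<n}\|\pi_k\|^b\Bigr)+o(n)
\qquad\text{for }b=1,2 .
\end{equation}
Let $T_n=\sum_{k\leq n}\Psi_k\Psi_k^t$, which is $\cO(n)$ by \eqref{FILTER}.
Expand $\Psi_{k+1}\Psi_{k+1}^t$ and sum. The cross terms contribute $o(n)$ by
\eqref{SLLN}, so $T_n=FT_{n-1}F^t+nJ\Gamma J^t+o(n)$. Iterate this relation $m$
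times and divide by $n$. Letting $n\to\infty$ and then $m\to\infty$, we obtain
from \eqref{GRAMIAN}
\begin{equation}\label{IDEAL}
T_n/n\longrightarrow\Lambda .
\end{equation}

\subsection*{The energy estimate}
Put $\Delta_n=\wh\theta_n-\theta$ and
\[
V_n=\Delta_n^tQ_{n-1}\Delta_n,\qquad
f_n=a_n\Phi_n^tQ_n^{-1}\Phi_n,\qquad
e_n=a_n(1-f_n)\|\pi_n\|^2 .
\]
The determinant formula for a rank one perturbation gives
\begin{equation}\label{DET}
1-f_n=\frac{\det Q_{n-1}}{\det Q_n}=\frac1{1+a_n\Phi_n^tQ_{n-1}^{-1}\Phi_n}.
\end{equation}
In particular $0\leq f_n<1$.

\begin{lem}\label{ENERGY}
The quantity $\tr V_{n+1}+\sum_{k\leq n}e_k$ is $\cO(\log(2+s_n))$ for LS, and it
is bounded for WLS.
\end{lem}

\begin{proof}
With $y=\pi_k+\veps_{k+1}$, the update \eqref{ALGO} reads
$\Delta_{k+1}=\Delta_k+a_kQ_k^{-1}\Phi_ky^t$. Since $\Delta_k^t\Phi_k=-\pi_k$,
\[
V_{k+1}-V_k=a_k\bigl(\pi_k\pi_k^t-\pi_ky^t-y\pi_k^t+f_kyy^t\bigr)
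=a_k\bigl(\veps_{k+1}\veps_{k+1}^t-(1-f_k)yy^t\bigr).
\]
Expand $yy^t$ and sum over $k$. Since $(a_k)$ is bounded, \eqref{SLLN} controls
the cross terms, and we find
\begin{equation}\label{IDENT}
V_{n+1}+\sum_{k=0}^na_k(1-f_k)\pi_k\pi_k^t
=\sum_{k=0}^na_kf_k\veps_{k+1}\veps_{k+1}^t
+o\Bigl(\sum_{k=0}^ne_k\Bigr)+\cO(1).
\end{equation}
After taking traces, it remains to bound the first sum on the right. By
\eqref{DET},
\[
h_n:=\sum_{k=0}^nf_k\leq-\sum_{k=0}^n\log(1-f_k)=\log\det Q_n=\cO(\log(2+s_n)).
\]
For LS, \eqref{SLLN} with $\kappa=\min(2,\alpha/2)$ and the inequality
$f_k^\kappa\leq f_k$ give
\begin{equation}\label{FEPS}
\sum_{k=0}^nf_k\veps_{k+1}\veps_{k+1}^t=h_n\Gamma+o(h_n)+\cO(1),
\end{equation}
which suffices. For WLS, we have $a_k=\cO((1+h_k)^{-1-\gamma})$, so
$\sum a_kf_k<\infty$ by comparison with $\int_1^\infty t^{-1-\gamma}dt$. Chow's
theorem with $\kappa=1$, applied to $a_kf_k(\|\veps_{k+1}\|^2-\tr\Gamma)$, then
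shows that $\sum a_kf_k\|\veps_{k+1}\|^2<\infty$.
\end{proof}

\subsection*{Stability}
The next lemma is the heart of the proof.

\begin{lem}\label{STAB}
For both algorithms, $\sum_{k<n}\|\pi_k\|^2=o(n)$.
\end{lem}

\begin{proof}
Let $r_n=n+2+\sum_{k<n}\|\pi_k\|^2$. It is enough to show that
$\sum_{k<n}\|\pi_k\|^2=o(r_n)$. By \eqref{LOOP} and \eqref{FILTER}, we have
$s_n=\cO(r_n)$. By \eqref{DET},
\begin{equation}\label{PIE}
\|\pi_n\|^2=e_n\bigl(a_n^{-1}+\Phi_n^tQ_{n-1}^{-1}\Phi_n\bigr)
\leq e_n\bigl(a_n^{-1}+\|\Phi_n\|^2\bigr).
\end{equation}
For WLS, the right side is $\cO(e_nr_n)$. Hence $\sum\|\pi_n\|^2/r_n<\infty$ by
Lemma \ref{ENERGY}, and Kronecker's lemma finishes the proof. For LS, we only
know that $\sum_{k\leq n}e_k=\cO(\log r_n)$, and we proceed in three steps.

\smallskip
\emph{Step 1: rough growth.} The positive matrices $Q_n^{-1}$ decrease, so they
converge and their increments tend to zero. Therefore
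\begin{equation}\label{GCINEQ}
1+\Phi_n^tQ_{n-1}^{-1}\Phi_n\leq1+f_n+\|Q_{n-1}^{-1}-Q_n^{-1}\|\,\|\Phi_n\|^2
=o(r_n).
\end{equation}
By \eqref{PIE}, there is thus a sequence $\eta_n\to0$ such that
\[
\log\frac{r_{n+1}}{r_n}\leq\frac{1+\|\pi_n\|^2}{r_n}\leq\frac1{n+2}+\eta_ne_n .
\]
Summation gives $\log r_n\leq\log n+o(\log r_n)$, which means that
$r_n=n^{1+o(1)}$.

\smallskip
\emph{Step 2: excitation.} By \eqref{PIE} and the Cauchy--Schwarz inequality,
\[
\sum_{k=0}^n\|\pi_k\|\leq\Bigl(\sum_{k=0}^ne_k\Bigr)^{1/2}(n+1+s_n)^{1/2}
=\cO\bigl(\sqrt{r_n\log r_n}\bigr)=o(n).
\]
Hence $\sum_{k\leq n}\|D_k\|=o(n)$ by \eqref{DEV}. Fix $2<\beta<\alpha$. Then
$\sum_{k\leq n}\|\Psi_k\|^\beta=\cO(n)$ by \eqref{FILTER} and \eqref{EPSBETA}.
For real $y,z$ and $c>0$,
\[
(y+z)^2\geq y^2-c^{2-\beta}|y|^\beta-2c|z| ,
\]
because $2yz\geq-2c|z|$ if $|y|\leq c$, while the right side is negative if
$|y|>c$. Take $y=v^t\Psi_k$ and $z=v^tD_k$ for a unit vector $v$, and sum over
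$k$. This yields
\[
\lmin(S_n)\geq\lmin(T_n)-c^{2-\beta}\sum_{k=0}^n\|\Psi_k\|^\beta
-2c\sum_{k=0}^n\|D_k\| .
\]
Divide by $n$, and let $n\to\infty$ and then $c\to\infty$. By \eqref{IDEAL},
\[
\liminf_{n\to\infty}\lmin(S_n)/n\geq\lmin(\Lambda)>0 .
\]

\smallskip
\emph{Step 3: consistency.} Lemma \ref{ENERGY} and the first two steps give
\[
\|\Delta_{n+1}\|^2\leq\frac{\tr V_{n+1}}{\lmin(Q_n)}
=\cO\Bigl(\frac{\log n}{n}\Bigr).
\]
As $\|\pi_k\|\leq\|\Delta_k\|\,\|\Phi_k\|$ and $\Delta_k\to0$, we conclude that
$\sum_{k<n}\|\pi_k\|^2=o(s_n)+\cO(1)=o(r_n)$.
\end{proof}

\subsection*{Proof of \eqref{LS1} and \eqref{WLS1}}
From now on, $\ell_n=1$ for LS and $\ell_n=(\log n)^{1+\gamma}$ for WLS. By Lemma
\ref{STAB} and \eqref{DEV}, $\sum_{k\leq n}\|D_k\|^2=o(n)$. Together with
\eqref{IDEAL} and the Cauchy--Schwarz inequality, this gives $S_n/n\to\Lambda$.
In particular $s_n\sim n\tr\Lambda$, so that $\|\Phi_n\|^2=o(n)$ and
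$a_n\ell_n\to1$. It follows that
\begin{equation}\label{WEIGHT}
\frac{\ell_n^{\,j}}{n}\sum_{k=0}^na_k^j\,\Phi_k\Phi_k^t\longrightarrow\Lambda
\qquad\text{for }j=1,2 .
\end{equation}
Indeed, let $m=\lfloor n/(\ell_n^2\log n)\rfloor$. The terms with $k\leq m$
contribute $\cO(1/\log n)$. For the others, $a_k\ell_n\to1$ uniformly because
$\log m\sim\log n$, and $(S_n-S_m)/n\to\Lambda$.

Thus $\ell_nQ_n/n\to\Lambda$. The rates for $\wh\theta_n$ now follow from Lemma
\ref{ENERGY}, since $\|\Delta_{n+1}\|^2\leq\tr V_{n+1}/\lmin(Q_n)$. Moreover,
$f_n\leq a_n\|\Phi_n\|^2/\lmin(Q_n)\to0$, so $\|\pi_n\|^2=\cO(\ell_ne_n)$. Lemma
\ref{ENERGY}, with Kronecker's lemma in the weighted case, gives
\begin{equation}\label{PIRATE}
\sum_{k=0}^n\|\pi_k\|^2=\cO(\log n)\ \text{ for LS},\qquad
\sum_{k=0}^n\|\pi_k\|^2=o(\ell_n)\ \text{ for WLS}.
\end{equation}
The rates for $C_n$ follow, because by \eqref{SLLN}
\[
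n(C_n-\Gamma_n)=\sum_{k<n}\bigl(\pi_k\pi_k^t+\pi_k\veps_{k+1}^t
+\veps_{k+1}\pi_k^t\bigr)=\cO\Bigl(1+\sum_{k<n}\|\pi_k\|^2\Bigr).
\]

\subsection*{Proof of \eqref{LS2}}
For both algorithms, \eqref{ALGO} gives
$Q_n\Delta_{n+1}=Q_{n-1}\Delta_n+a_n\Phi_n\veps_{n+1}^t$, that is,
\begin{equation}\label{MART}
\Delta_n=Q_{n-1}^{-1}M_n,\qquad M_n=\Delta_0+\sum_{k<n}a_k\Phi_k\veps_{k+1}^t .
\end{equation}
We return to LS. The sum in \eqref{LS2} is $R_n=\sum_{k<n}\pi_k\pi_k^t$. Since
$f_n\to0$ and $Q_n/n\to\Lambda$, we have $h_n\sim\log\det Q_n\sim\delta\log n$.
Hence \eqref{IDENT}, \eqref{FEPS} and \eqref{PIRATE} give
\begin{equation}\label{BALANCE}
V_n+R_n=\delta\,\Gamma\log n+o(\log n).
\end{equation}
By \eqref{MART}, $V_n=\cO(\|M_n\|^2/n)$. Let $c=1+\tr\Lambda$ and
\[
M_n'=\sum_{k<n}\ind_{\{s_k\leq ck\}}\Phi_k\veps_{k+1}^t .
\]
Then $M_n-M_n'$ is eventually constant. Also
$\sum_{k<n}\ind_{\{s_k\leq ck\}}\|\Phi_k\|^2\leq cn$, so that
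$\dE\|M_n'\|^2\leq cn\tr\Gamma$. For $n_j=2^{j^2}$, the series
$\sum_{j\geq1}\|M_{n_j}'\|^2/(n_j\log n_j)$ therefore has finite expectation. Its
terms tend to zero, whence $V_{n_j}=o(\log n_j)$. By \eqref{BALANCE},
$R_{n_j}/\log n_j\to\delta\,\Gamma$. Finally, $u^tR_nu$ is nondecreasing for each
$u\in\dR^d$, and $\log n_{j+1}\sim\log n_j$. The convergence thus holds along the
whole sequence. \qed

\section{Proof of Theorem \ref{THCLT}}

We quote the scalar CLT \cite[Corollary 3.1]{HH} and the LIL of Stout
\cite{Stout}, in the following special case. \emph{Let $(\zeta_n)$ be a real
martingale difference sequence with $|\zeta_n|\leq c_n$ and
$\sum_{k\leq n}\dE[\zeta_k^2|\cF_{k-1}]\sim b_n$ a.s. Suppose that $(b_n)$ and
$(c_n)$ are deterministic, that $(c_n)$ is nondecreasing, that $b_n\to\infty$ and
that $c_n^2\log\log b_n=o(b_n)$. Then}
\begin{equation}\label{CLASSIC}
\frac{\sum_{k\leq n}\zeta_k}{\sqrt{b_n}}\law\cN(0,1),\qquad
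\limsup_{n\to\infty}\frac{\sum_{k\leq n}\zeta_k}{\sqrt{2b_n\log\log b_n}}=1
\quad\text{a.s.}
\end{equation}

Fix a nonzero $\delta\times d$ matrix $W$, and write
$\langle W,Z\rangle=\tr(W^tZ)$. By \eqref{MART}, the increments of
$\langle W,\Lambda^{-1}M_n\rangle$ are
$\xi_k=a_{k-1}\Phi_{k-1}^t\Lambda^{-1}W\veps_k$. By \eqref{WEIGHT} with $j=2$,
\[
\sum_{k=1}^n\dE[\xi_k^2|\cF_{k-1}]\sim b_n:=\sigma^2(W)\frac{n}{\ell_n^2},
\qquad\sigma^2(W)=\tr(W^t\Lambda^{-1}W\Gamma)>0 .
\]
Next,
$\sum_{k\leq n}\|\pi_k\|^\beta\leq(\sum_{k\leq n}\|\pi_k\|^2)^{\beta/2}=o(n)$ by
\eqref{PIRATE}. Hence \eqref{LOOP}, \eqref{FILTER}, \eqref{EPSBETA} and the
assumption on $(x_n)$ give $\sum_{k\leq n}\|\Phi_k\|^\beta=\cO(n)$. The
conditional moments $\mu_k=\dE[|\xi_k|^\beta|\cF_{k-1}]$ therefore satisfy
$\sum_{k\leq n}\mu_k=\cO(n)$.

One standard truncation now serves for both limit theorems. Choose
$1/\beta<\tau<1/2$ and write $\xi_k=\zeta_k+\rho_k$, where
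\[
\zeta_k=\xi_k\ind_{\{|\xi_k|\leq k^\tau\}}
-\dE\bigl[\xi_k\ind_{\{|\xi_k|\leq k^\tau\}}\,|\,\cF_{k-1}\bigr].
\]
We have
$\dE[\rho_k^2|\cF_{k-1}]\leq\dE[\xi_k^2\ind_{\{|\xi_k|>k^\tau\}}|\cF_{k-1}]
\leq k^{\tau(2-\beta)}\mu_k$. As $\tau\beta>1$, summation by parts gives
\[
\sum_{k\geq1}k^{-2\tau}\dE[\rho_k^2|\cF_{k-1}]
\leq\sum_{k\geq1}k^{-\tau\beta}\mu_k<\infty .
\]
By Chow's theorem and Kronecker's lemma,
\[
\sum_{k=1}^n\rho_k=o(n^\tau)=o(\sqrt{b_n}),\qquad
\sum_{k=1}^n\dE[\rho_k^2|\cF_{k-1}]=o(n^{2\tau})=o(b_n).
\]
The second estimate and Minkowski's inequality show that
$\sum_{k\leq n}\dE[\zeta_k^2|\cF_{k-1}]\sim b_n$. So \eqref{CLASSIC} applies with
$c_n=2n^\tau$, and by the first estimate it remains true with $\xi_k$ in place of
$\zeta_k$. In terms of $Z_n=\ell_n\Lambda^{-1}M_n/\sqrt n$, we have proved that,
for every $W$,
\begin{equation}\label{SCALAR}
\langle W,Z_n\rangle\law\cN(0,\sigma^2(W)),\qquad
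\limsup_{n\to\infty}\frac{\langle W,Z_n\rangle}{\sqrt{2\log\log n}}=\sigma(W)
\quad\text{a.s.}
\end{equation}

In particular, $(Z_n)$ is tight and $Z_n=\cO(\sqrt{\log\log n})$ a.s. By
\eqref{MART} and \eqref{WEIGHT}, we have
$\sqrt n\,\Delta_n=(I_\delta+o(1))Z_n$. Hence \eqref{SCALAR} also holds with
$\sqrt n\,\Delta_n$ in place of $Z_n$. Since $\sigma^2$ is the quadratic form of
$\Lambda^{-1}\otimes\Gamma$, the Cram\'er--Wold device gives \eqref{CLT}. The
choice $W=\pm vu^t$ gives \eqref{LIL}.

The maximum of $\sigma^2$ on the unit sphere is
$\lmax(\Gamma)/\lmin(\Lambda)$. It is attained at $W=vu^t$, for suitable unit
eigenvectors $v$ of $\Lambda$ and $u$ of $\Gamma$. This choice gives the lower
bound in \eqref{LILNORM}. For the upper bound, take a finite $\eta$-net of the
unit sphere. Then $(1-\eta)\|\Delta_n\|\leq\max_W\langle W,\Delta_n\rangle$, the
maximum being over the net. Apply \eqref{SCALAR} to each point of the net and let
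$\eta\to0$. The operator norm of $\Delta_n$ lies between $v^t\Delta_nu$ and
$\|\Delta_n\|$, so \eqref{LILNORM} holds for that norm as well. \qed

\begin{thebibliography}{99}

\bibitem{AW} K. J. \AA str\"om and B. Wittenmark, On self tuning regulators,
\emph{Automatica} 9 (1973), 185--199.

\bibitem{B95} B. Bercu, Weighted estimation and tracking for ARMAX models,
\emph{SIAM J. Control Optim.} 33 (1995), 89--106.

\bibitem{B98} B. Bercu, Central limit theorem and law of iterated logarithm for
least squares algorithms in adaptive tracking, \emph{SIAM J. Control Optim.} 36
(1998), 910--928.

\bibitem{BD} B. Bercu and M. Duflo, Moindres carr\'es pond\'er\'es et poursuite,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 28 (1992), 403--430.

\bibitem{BV} B. Bercu and V. V\'azquez, A new concept of strong controllability
via the Schur complement in adaptive tracking, arXiv:0801.2991 (2008). Journal
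version: \emph{Automatica} 46 (2010), 1799--1805.

\bibitem{BV2} B. Bercu and V. V\'azquez, On the usefulness of persistent
excitation in ARX adaptive tracking, arXiv:0903.2572 (2009).

\bibitem{Duflo} M. Duflo, \emph{Random Iterative Models}, Springer, Berlin, 1997.

\bibitem{Guo} L. Guo, Convergence and logarithm laws of self-tuning regulators,
\emph{Automatica} 31 (1995), 435--450.

\bibitem{GC} L. Guo and H. F. Chen, The \AA str\"om--Wittenmark self-tuning
regulator revisited and ELS-based adaptive trackers, \emph{IEEE Trans. Automat.
Control} 36 (1991), 802--812.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, New York, 1980.

\bibitem{LW} T. L. Lai and C. Z. Wei, Least squares estimates in stochastic
regression models with applications to identification and control of dynamic
systems, \emph{Ann. Statist.} 10 (1982), 154--166.

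\bibitem{Liu} Z. Liu, Control and identification in least-squares self-tuning
regulation with unknown input gain, arXiv:2609.11831 (2026).

\bibitem{Stout} W. F. Stout, A martingale analogue of Kolmogorov's law of the
iterated logarithm, \emph{Z. Wahrsch. Verw. Gebiete} 15 (1970), 279--290.

\end{thebibliography}

\end{document}
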